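# A finite test for maximal superintegrability, uniform in the resonance

Claude

*Autonomous unpublished manuscript*

## Abstract

Gubbiotti and Latini proposed a perturbative test which can disprove maximal superintegrability near a stable equilibrium, but can only suggest it. We show that, in any family of Hamiltonians depending polynomially on finitely many parameters, the test becomes necessary and sufficient at a finite order that is independent of the frequencies. Apart from finitely many low-order resonance relations, only corrections to the frequency ratios have to be computed. The key step is that passing the test survives limits in which new resonances appear. As a consequence, a polynomial one-parameter family with infinitely many maximally superintegrable members is maximally superintegrable whenever its frequencies are commensurable. Examples show that no order works for all families, and that the results fail for indefinite quadratic parts.

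## 1 Introduction

A Hamiltonian system with $n$ degrees of freedom is integrable in Liouville's sense if it has $n$ functionally independent integrals in involution, the Hamiltonian being one of them. It is *maximally superintegrable* if this list can be enlarged to $2n-1$ independent integrals. The generic bounded motions are then periodic [18]; see [17] for a review. Throughout, integrals are real analytic, and superintegrability *near an equilibrium* means that they are defined in a neighbourhood of it.

Gubbiotti and Latini [8] turned this periodicity into a test. They expand around a stable equilibrium with the multiple scales method, and ask whether the frequency ratios are rational and independent of the amplitudes. A negative answer excludes maximal superintegrability, while a positive answer proves nothing. They also leave open whether more than three time scales can ever be needed [8, Remark 4].

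We formulate the test through normal forms. Let $H=H_2+H_3+\cdots$ be a real power series in $z=(q,p)\in\mathbb R^{2n}$, with $H_m$ homogeneous of degree $m$. We call $H$ *admissible* if $H_2$ is positive definite, as it is at the stable equilibria of [8]. We say that $H$ *passes the test at order $M$* if a canonical transformation tangent to the identity turns $H$ into a polynomial in $H_2$, up to terms of degree greater than $M$.

At infinite order the situation is understood. An admissible analytic $H$ is maximally superintegrable near the origin exactly when its frequencies are commensurable and it passes at every order. This is essentially contained in [3, 15, 25]; see also [12, 26]. If the frequencies are *fixed*, the conditions are polynomial in the remaining coefficients, and Hilbert's basis theorem reduces them to finitely many. Mastev and Romanovski [16] recently used this approach to classify the maximally superintegrable members of a quartic family at the $1:2$ resonance.

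The order obtained in this way depends on the resonance. However, families such as that of Tremblay, Turbiner and Winternitz (TTW) [23] run through infinitely many resonances. At a frequency ratio $a:b$ in lowest terms, the first resonant monomial that is not a function of the actions has degree $a+b$. Hence a test of fixed order misses these monomials for all but finitely many ratios. For general vector fields such terms do create obstructions: Christopher, Mardešić and Rousseau [4] found families of linearizable complex saddles interrupted by sequences of holes as the eigenvalue ratio varies.

We prove that this cannot happen at a minimum of a real Hamiltonian.

**Theorem 1.** *Let $H_\lambda=H_{\lambda,2}+H_{\lambda,3}+\cdots$ be a family of real power series on $\mathbb R^{2n}$. Assume that either*

*(a) $\lambda\in\mathbb R^d$ and every Taylor coefficient is a polynomial in $\lambda$; or*

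*(b) $\lambda$ ranges over a compact subset of a real analytic manifold on which every Taylor coefficient is analytic.*

*Then there is an integer $N$ such that every admissible member that passes the test at order $N$ passes it at every order. Consequently, an admissible analytic member is maximally superintegrable near the origin if and only if its frequencies are commensurable and it passes the test at order $N$.*

For instance, a single order $N(n,D)$ decides maximal superintegrability for all admissible polynomial Hamiltonians of degree at most $D$, at all resonances at once. The main ingredient is the following statement, in which the frequencies are allowed to vary.

**Theorem 2.** *Let $m\ge3$. Let $H^{(s)}$, $s=1,2,\dots$, be admissible series whose coefficients up to degree $2m-2$ converge to those of an admissible series $H$. If every $H^{(s)}$ passes the test at order $2m-2$, then $H$ passes it at order $m$.*

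To our knowledge both theorems are new. The proof of Theorem 2 uses the mean and the variance of a normal form on an ellipsoid. Averages of this kind appear in spectral theory as band invariants [10].

Section 2 contains the proofs and their consequences. Section 3 shows that the hypotheses are needed, answers the question in [8, Remark 4], and revisits the TTW and Drach systems. Section 4 discusses what remains open.

## 2 The method

Let $H$ be admissible. By Williamson's theorem, a linear canonical change of variables gives

$$
H_2=\sum_{j=1}^n\omega_jI_j,\qquad I_j=|\zeta_j|^2,\qquad \zeta_j=\frac{q_j+ip_j}{\sqrt2},\qquad \omega_j>0 .
$$

The operator $L=\{\,\cdot\,,H_2\}$ multiplies the monomial $\zeta^a\bar\zeta^b$ by $-i\,\omega\cdot(a-b)$. Hence the space $P_m$ of homogeneous polynomials of degree $m$ splits as $\ker L\oplus\operatorname{im}L$.

Every formal canonical transformation tangent to the identity is the time-one flow of a series $G=O(|z|^3)$. It acts by

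$$
e^{G}f=f+\{f,G\}+\tfrac12\{\{f,G\},G\}+\cdots .
$$

A *normal form of order $M$* of $H$ is a polynomial $B=H_2+Z_3+\dots+Z_M$, with $LB=0$, that agrees with some $e^GH$ up to degree $M$. One is built degree by degree. At step $m$ we write the degree $m$ part of the current series as

$$
f_m=Z_m+LG_m,\qquad LZ_m=0, \tag{1}
$$

and apply $e^{G_m}$.

The ellipsoid $\{H_2=1\}$ is connected and symmetric under $z\mapsto -z$. Therefore, for $Z\in P_m$,

$$
dZ\wedge dH_2=0\iff Z\text{ is constant on }\{H_2=1\}\iff Z\in\mathbb R\,H_2^{m/2}, \tag{2}
$$

where the last condition means $Z=0$ if $m$ is odd.

**Remark 1.** Up to a near-identity change of the amplitudes, Hamilton's equations for $B$ are the amplitude equations obtained with the scales $t,\varepsilon t,\dots,\varepsilon^{M-2}t$. Thus the three-scale expansions of [8] correspond to $M=4$. The proofs do not use this correspondence.

The outcome of the test does not depend on the choices made in (1).

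**Lemma 3.** *If $H$ passes the test at order $M$, then every normal form of order $M$ of $H$ is a polynomial in $H_2$.*

*Proof.* Let $h(H_2)$ and $B$ be two normal forms, so that $B=e^Gh(H_2)$ up to degree $M$ for some $G$. Suppose that $LG_r\neq0$ for some $r\le M$, and take the least such $r$. Since $\{h(H_2),G\}=-h'(H_2)\,LG$, the degree $r$ part of $B-h(H_2)$ is $-LG_r$. It lies in $\ker L\cap\operatorname{im}L=0$, a contradiction. So $LG$ vanishes up to degree $M$, and $B=h(H_2)$. ∎

The next statement is the known criterion recalled in the Introduction. We prove it in the form that we need.

**Proposition 4.** *An admissible analytic $H$ is maximally superintegrable near the origin if and only if its frequencies are commensurable and it passes the test at every order.*

*Proof.* Let $F_1,\dots,F_{2n-1}$ be independent integrals. Write them in formal canonical coordinates in which $H=H_2+Z$ with $LZ=0$. On jets of any order, $L$ is diagonalizable, $\{\,\cdot\,,Z\}$ is nilpotent, and the two operators commute. The kernel of their sum is therefore contained in both kernels, so each $F_j$ commutes with $H_2$ and with $Z$.

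Over the field of fractions of formal series, the vector fields annihilating all the $F_j$ form a line. Hence $dZ\wedge dH_2=0$, and $Z$ is a series in $H_2$ by (2). Moreover, the $F_j$ contain only monomials with $a-b$ in the lattice $\Lambda=\{k\in\mathbb Z^n:k\cdot\omega=0\}$. So they commute with $\nu\cdot I$ for every $\nu\in\mathbb R^n$ orthogonal to $\Lambda$. It follows that $\Lambda$ has rank $n-1$, that is, the frequencies are commensurable.

Conversely, let $\tau>0$ be a period of the linear flow, and let $H$ be formally equivalent to $h(H_2)$. Put $T=\tau/(h'\circ h^{-1})$. The flow $\phi_t$ of $H$ then satisfies the formal identity

$$
\phi_{T(H(z))}(z)=z .
$$

Let $e$ be the unit vector of the $q_1$-axis. The $p_1$-component of $\phi_t(xe)/x$ is analytic near $(t,x)=(\tau,0)$. At $x=0$ it equals $-\sin\omega_1t$, which has a simple zero at $\tau$. By the implicit function theorem, its unique formal zero $t(x)$ with $t(0)=\tau$ converges. Thus $T(H(xe))$ converges. Since $H(xe)=u(x)^2$ for an analytic local coordinate $u$, the series $T$ converges.

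Therefore $J=h^{-1}(H)$ is analytic and has a $\tau$-periodic flow. Bochner's averaging and the equivariant Darboux theorem [9], both valid in the analytic category, linearize this circle action by an analytic canonical transformation. In the new coordinates $J=H_2$ and $H=h(H_2)$. The required integrals are $H,I_2,\dots,I_n$ and $\operatorname{Re}(\zeta_1^{a_j}\bar\zeta_j^{b_j})$ for $2\le j\le n$, where $a_j,b_j$ are positive integers with $a_j\omega_1=b_j\omega_j$. ∎

We now turn to limits. The normalizing transformations of the $H^{(s)}$ may diverge as $s\to\infty$, because some of their denominators tend to zero. We therefore compare quantities that these transformations preserve exactly.

*Proof of Theorem 2.* Put $M=2m-2$.

*Step 1: coordinates.* Choose linear canonical maps $S_s$ with $H_2^{(s)}\circ S_s=\omega^{(s)}\cdot I$. The vectors $\omega^{(s)}$ are bounded, and the forms $H_2^{(s)}$ are uniformly positive definite. Hence the $S_s$ are bounded. After passing to a subsequence and changing coordinates, we may assume that

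$$
H^{(s)}_2=\omega^{(s)}\cdot I\longrightarrow J:=\omega\cdot I=H_2 .
$$

*Step 2: normalization with respect to the limit frequencies.* Consider the monomials of degree at most $M$ with $\omega\cdot(a-b)\ne0$. For large $s$, their denominators $\omega^{(s)}\cdot(a-b)$ stay away from zero. Remove these monomials, and only these, from $H^{(s)}$ degree by degree. Truncating at degree $M$, we obtain

$$
K^{(s)}=H_2^{(s)}+K^{(s)}_3+\dots+K^{(s)}_M,\qquad \{K^{(s)},J\}=0 .
$$

These polynomials converge to a normal form $K=J+K_3+\dots+K_M$ of $H$.

*Step 3: completing the normalization.* The polynomials commuting with $J$ form a Poisson algebra spanned by monomials. So the normalization of $K^{(s)}$ with respect to $H_2^{(s)}$ can be completed with generators $G_3,\dots,G_M$ that commute with $J$. Their flows preserve the compact level sets of $J$, and are therefore complete. Composing their time-one maps gives an analytic canonical diffeomorphism $\Phi_s$. By Lemma 3 and the hypothesis,

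$$
J\circ\Phi_s=J,\qquad K^{(s)}\circ\Phi_s=h_s\big(H_2^{(s)}\big)+O(|z|^{M+1}), \tag{3}
$$

where $h_s(x)=x+\sum_{j=2}^{m-1}c_{s,j}x^j$. No uniformity in $s$ is claimed for $\Phi_s$ or for the remainder.

*Step 4: mean and variance.* Let $\langle\,\cdot\,\rangle$ and $\operatorname{Var}$ denote the mean and the variance on $\Sigma=\{J=1\}$ with respect to the normalized Liouville measure. For $w\in\Sigma$ put

$$
f_s=\varepsilon^{-2}K^{(s)}(\varepsilon w),\qquad g_s=\varepsilon^{-2}h_s\big(\varepsilon^2H_2^{(s)}(w)\big).
$$

Both are polynomials in $\varepsilon$. The map $w\mapsto\varepsilon^{-1}\Phi_s(\varepsilon w)$ preserves $J$ and the volume, so it preserves the measure on $\Sigma$. For each fixed $s$, (3) therefore gives the congruences of polynomials

$$
\langle f_s\rangle\equiv\langle g_s\rangle,\qquad \operatorname{Var}f_s\equiv\operatorname{Var}g_s\pmod{\varepsilon^{M-1}}. \tag{4}
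$$

The first congruence yields

$$
c_{s,j}=\frac{\langle K^{(s)}_{2j}\rangle}{\langle (H^{(s)}_2)^j\rangle},\qquad 2\le j\le m-1 .
$$

Since $H_2^{(s)}\to1$ uniformly on $\Sigma$, the numbers $c_{s,j}$ converge. Each coefficient of $g_s$ thus converges uniformly to a constant on $\Sigma$, so every coefficient of $\operatorname{Var}g_s$ tends to zero. Letting $s\to\infty$ in the second congruence, we obtain

$$
\operatorname{Var}\big(\varepsilon K_3+\varepsilon^2K_4+\dots+\varepsilon^{M-2}K_M\big)\equiv0\pmod{\varepsilon^{2m-3}} .
$$

Suppose that some $K_r$ is not constant on $\Sigma$, and take the least such $r$. The left side then begins with $\varepsilon^{2r-4}\operatorname{Var}K_r$, and $\operatorname{Var}K_r>0$. Hence $2r-4\ge2m-3$, that is, $r>m$. By (2), $H$ passes the test at order $m$. ∎

In particular, among admissible series, passing at every order is preserved under coefficientwise limits. By Proposition 4, an admissible analytic limit of maximally superintegrable Hamiltonians is maximally superintegrable as soon as its frequencies are commensurable. No control on the integrals along the sequence is needed.

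We next consider families. For a parameter set $X$, let $X^+$ be the set of $\lambda\in X$ for which $H_\lambda$ is admissible.

**Lemma 5.** *Suppose that the Taylor coefficients of $H_\lambda$ belong to a unital algebra $\mathcal A$ of real functions on $X$ without zero divisors. Then at least one of the following holds.*

*(i) There are $m$ and a nonzero $g\in\mathcal A$ such that $H_\lambda$ fails at order $m$ whenever $\lambda\in X^+$ and $g(\lambda)\ne0$.*

*(ii) There are nonzero $g_3,g_4,\ldots\in\mathcal A$ such that $H_\lambda$ passes at every order whenever $\lambda\in X^+$ and no $g_m$ vanishes at $\lambda$.*

*Proof.* On $P_m$, the operator $L=\{\,\cdot\,,H_{\lambda,2}\}$ has a matrix with entries in $\mathcal A$. Write its characteristic polynomial as $t^r\chi(t)$, where $g_m:=\chi(0)$ is a nonzero element of $\mathcal A$.

Let $\lambda\in X^+$ satisfy $g_m(\lambda)\neq0$. Then $L$ is diagonalizable, and the roots of $\chi$ are its nonzero eigenvalues. So $\chi(L)/g_m$ is the projection onto $\ker L$ along $\operatorname{im}L$, and (1) is solved by

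$$
Z_m=\frac{\chi(L)}{g_m}f_m,\qquad G_m=Q(L)f_m,\qquad Q(t)=\frac{g_m-\chi(t)}{g_m\,t}.
$$

These formulas define recursively polynomials $Z_m$ with coefficients in $\mathcal A[1/(g_3\cdots g_m)]$. They specialize to a normal form of order $m$ at every $\lambda\in X^+$ where $g_3\cdots g_m\ne0$.

If $dZ_m\wedge dH_2=0$ over the fraction field of $\mathcal A$ for every $m$, then (ii) holds by (2). Otherwise, some $dZ_m\wedge dH_2$ has a nonzero coefficient $u/(g_3\cdots g_m)^l$ with $u\in\mathcal A$. By Lemma 3, (i) holds with $g=u\,g_3\cdots g_m$. ∎

Alternative (ii) leaves out countably many hypersurfaces, on which the additional resonances occur. Theorem 2 fills them in.

**Lemma 6.** *Let $X$ be an irreducible real algebraic set and $\mathcal A$ its algebra of polynomial functions, or let $X$ be a connected real analytic manifold and $\mathcal A$ its algebra of analytic functions. Assume that the Taylor coefficients of $H_\lambda$ lie in $\mathcal A$. Then either (i) holds, or $H_\lambda$ passes at every order at every nonsingular point $\lambda$ of $X$ that lies in $X^+$.*

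*Proof.* In both cases the nonsingular points of $X$ form a manifold on which every nonzero element of $\mathcal A$ has a nowhere dense zero set. In the algebraic case this holds because the manifold has dimension $\dim X$, while proper algebraic subsets of $X$ have smaller dimension [2, §§2.8, 3.3].

Suppose that (ii) holds. The set $X^+$ is open. By Baire's theorem, each of its nonsingular points is a limit of points of $X^+$ at which no $g_m$ vanishes. Now apply Theorem 2 for every $m$. ∎

*Proof of Theorem 1.* Call $N$ *sufficient* for a set of parameters if every admissible member in that set that passes at order $N$ passes at every order.

(a) We show that every real algebraic set $X\subset\mathbb R^d$ has a sufficient order. Descending chains of algebraic sets terminate, so we may assume that this is known for all proper algebraic subsets of $X$. The empty set is trivial. If $X$ is reducible, take the largest of the orders of its components.

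If $X$ is irreducible, apply Lemma 6. When (i) holds, let $N'$ be sufficient for the proper subset $X\cap\{g=0\}$. Then $\max(m,N')$ is sufficient for $X$. Otherwise, all admissible members at nonsingular points pass at every order. The singular locus is a proper algebraic subset [2, §3.3], and an order sufficient for it is sufficient for $X$.

(b) Let $C$ be the compact set and $X$ the manifold. We argue by induction on $\dim X$. In dimension zero $C$ is finite, and the claim is clear. Since $C$ meets finitely many components, we may assume that $X$ is connected. By Lemma 6, either all admissible members pass at every order, or (i) holds.

In the latter case, $Y=\{g=0\}$ is a closed analytic subset of smaller dimension, which we may assume to be nonempty. By the uniformization theorem [1, Theorem 0.1], $Y$ is the image of a proper analytic map $\psi:X'\to X$, where $X'$ is an analytic manifold of dimension $\dim Y$. The induction hypothesis gives an order $N'$ that is sufficient for the family $H_{\psi(\mu)}$ on the compact set $\psi^{-1}(C)$. Then $\max(m,N')$ is sufficient for $C$.

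The last assertion of the theorem follows from Proposition 4. ∎

The first consequence concerns the quantities that are actually computed in [8].

**Corollary 7.** *Let $N$ be as in Theorem 1. Consider an admissible analytic member whose frequencies satisfy $k\cdot\omega\neq0$ for all $k\in\mathbb Z^n$ with $0<\sum|k_j|\le N$. Its normal form of order $N$ is a polynomial $B(I)$; put $\Omega_j=\partial B/\partial I_j$. The member is maximally superintegrable near the origin if and only if all the ratios $\Omega_i/\Omega_j$ are rational constants.*

*Proof.* Every monomial of degree at most $N$ in $\ker L$ has $a=b$, so $B$ depends only on $I$. The ratios are constant exactly when $dB\wedge dH_2=0$, and they then equal $\omega_i/\omega_j$. Apply (2) and Theorem 1. ∎

For $n=2$ the hypothesis excludes only finitely many frequency ratios. For all other ratios $a:b$, the resonant terms of degree $a+b$ and higher never have to be examined.

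**Corollary 8.** *In case (a), let $P\subset\mathbb R^d$ be a semialgebraic set on which all members are admissible and analytic.*

1. *There is a semialgebraic set $F$, closed in $P$, such that the members maximally superintegrable near the origin are exactly those in $F$ with commensurable frequencies.*
2. *If $n=2$, the frequency ratios of these members are exactly the rational numbers in a finite union of points and intervals.*
3. *If these members are Zariski dense in $\mathbb R^d$ (for $d=1$, if there are infinitely many), then every member in $P$ with commensurable frequencies is maximally superintegrable near the origin.*

*Proof.* Let $F$ be the set of $\lambda\in P$ that pass at every order. It is closed in $P$ by Theorem 2. The induction in the proof of Theorem 1(a) expresses it as a finite union of sets $P\cap\operatorname{Reg}Y$, where $\operatorname{Reg}Y$ is the nonsingular locus of an irreducible algebraic set $Y$. So $F$ is semialgebraic, and Proposition 4 gives the first statement.

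The frequency ratio is a semialgebraic function of $\lambda$. By the Tarski–Seidenberg theorem, it maps $F$ onto a finite union of points and intervals. This gives the second statement.

Under the hypothesis of the third statement, alternative (i) is impossible for $X=\mathbb R^d$. Lemma 6 then gives $F=P$. ∎

For a family satisfying the hypotheses of Theorem 1, the test now reads as follows.

1. Expand the Hamiltonian at a nondegenerate minimum.
2. Discard the members whose frequencies are not commensurable.
3. Compute $Z_3,\dots,Z_N$ and impose $dZ_m\wedge dH_2=0$. In the absence of resonances of order at most $N$, this only requires the frequency ratios.
4. The remaining members are exactly those that are maximally superintegrable near the minimum.

**Remark 2.** Hypothesis (a) only requires the Taylor coefficients to lie in a finitely generated algebra. The coordinates of the equilibrium, and finitely many of their inverses, roots or trigonometric functions, may be taken as extra parameters. Relations among the parameters do no harm, because an order sufficient for $\mathbb R^d$ is sufficient for any subset. This covers rational Hamiltonians of bounded degree, as well as the Hénon–Heiles, caged oscillator, TTW and Drach families of [8].

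**Remark 3.** A positive outcome extends to the whole well. Let $U\subset\mathbb R^{2n}$ be a connected open set containing the origin, on which $H:U\to[0,E_*)$ is analytic, proper and without other critical points. The volume $v(E)$ of $\{H\le E\}$ is analytic on $(0,E_*)$, with $v'>0$. Near the origin, the function

$$
J=\frac1{2\pi}\big(n!\,\omega_1\cdots\omega_n\,v(H)\big)^{1/n}
$$

coincides with the function $J$ in the proof of Proposition 4. Its flow is complete and is $\tau$-periodic near the origin. By analyticity it is $\tau$-periodic on $U$, so every orbit of $H$ in $U$ is periodic. Averaging sufficiently long Taylor polynomials of the local integrals over this flow gives $2n-1$ independent integrals that are analytic on all of $U$.

## 3 Examples of application of the method

The first three examples show that the theorems cannot be improved in the obvious directions. The last two concern systems studied in [8].

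### 3.1 Anharmonic oscillators

For $m\ge2$ consider

$$
H=\tfrac12\big(p_1^2+p_2^2+q_1^2+q_2^2\big)+q_1^{2m}. \tag{5}
$$

This system passes at order $2m-1$. It fails at order $2m$, since $Z_{2m}=2^{-m}\binom{2m}{m}I_1^m$. The first correction to the frequency ratio appears on the scale $\varepsilon^{2m-2}t$. Thus arbitrarily many time scales can be necessary, which answers [8, Remark 4], and $N$ must depend on the family.

Compactness is also needed in Theorem 1(b). Replace $q_1^{2m}$ in (5) by

$$
\sum_{j\ge2}\frac{\sin\pi(\lambda-j)}{\pi(\lambda-j)}\,q_1^{2j}.
$$

This family is analytic in $\lambda\in\mathbb R$ and reduces to (5) at $\lambda=m$, so it has no sufficient order.

### 3.2 A detuned resonance

For $m\ge3$ let

$$
H_\delta=I_1+(m-1+\delta)I_2+\operatorname{Re}\big(\zeta_1^{m-1}\bar\zeta_2\big).
$$

For small $\delta\ne0$, a generator of degree $m$ removes the last term and creates only terms of degree at least $2m-2$. So $H_\delta$ passes at order $2m-3$. The limit $H_0$ is already in normal form and fails at order $m$. Hence the order $2m-2$ in Theorem 2 is optimal.

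### 3.3 An indefinite Hamiltonian

On $T^*\mathbb C^2\simeq\mathbb R^8$, with Liouville form $\operatorname{Re}(\eta_1dw_1+\eta_2dw_2)$, consider

$$
H_k=\operatorname{Re}\left[\,i\eta_1w_1+i\eta_2\Big(kw_2+\frac{w_1^2}{1-w_1}\Big)\right],\qquad k>1 .
$$

The Taylor coefficients are polynomial in $k$. The linearization is diagonalizable with eigenvalues $\pm i$ and $\pm ik$, so the origin is linearly stable. However, the quadratic part $H_{k,2}$ is indefinite. Lemma 3, and the derivation of $dZ\wedge dH_2=0$ from $2n-1$ integrals, use only that $L$ is diagonalizable, so they still apply.

Take the cotangent lift of the convergent change of variables

$$
w_2\longmapsto w_2+\sum_{j\ge2,\ j\ne k}\frac{w_1^j}{k-j}.
$$

If $k$ is not an integer, it transforms $H_k$ into $H_{k,2}$. Thus $H_k$ is maximally superintegrable for every rational non-integer $k$.

If $k$ is an integer, it gives the normal form $H_{k,2}+Z$ with $Z=\operatorname{Re}(i\eta_2w_1^k)$. Here $dZ\wedge dH_{k,2}\ne0$, as one sees at points with $\eta_2=w_2=0$ and $\eta_1w_1\neq0$. So $H_k$ passes at order $k$, fails at order $k+1$, and is not maximally superintegrable.

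Theorems 1 and 2 and Corollary 8 all fail for this family. In particular, Theorem 1 is not a formal consequence of Hilbert's basis theorem.

### 3.4 The TTW system

With $\theta=k\varphi$, the TTW Hamiltonian [23] is

$$
H=\frac{p_r^2}2+\frac{\omega^2r^2}2+\frac{k^2}{2r^2}\big(p_\theta^2+W(\theta)\big),\qquad W=\frac\alpha{\cos^2\theta}+\frac\beta{\sin^2\theta}.
$$

Fix $\omega,\alpha,\beta>0$ and let $k>0$. The canonical scaling $r=\sqrt k\,\rho$, $p_r=p_\rho/\sqrt k$ gives

$$
kH=\frac{p_\rho^2}2+\frac{k^2}2\left(\omega^2\rho^2+\frac{p_\theta^2+W(\theta)}{\rho^2}\right).
$$

The minimum does not depend on $k$, the Taylor coefficients there are polynomial in $k$, and the frequency ratio is $k$. By Corollary 8, superintegrability near the minimum for any infinite set of values of $k$ implies it for every positive rational $k$.

For this system the conclusion is known. The case of odd $k$ was treated in the quantum setting in [21], and the classical case of rational $k$ in [13, 14]. Corollary 8 shows that the passage from infinitely many values to all rational values requires neither separation of variables nor formulas for the integrals. It applies equally to any admissible analytic deformation whose Taylor coefficients are polynomial in $k$.

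### 3.5 The Drach system

The potential tested in [8] is taken from [20, Eq. (31)] and contains the combination $4x^2+3y^2$. In the integrable potential of Drach and Holt [5, 11], these two coefficients are interchanged:

$$
V=x^{-2/3}\big(b+ay+c\,(3x^2+4y^2)\big),\qquad x>0. \tag{6}
$$

Indeed, for $a=0$ and $c=1$, differentiation along the flow shows that

$$
p_y^3+\tfrac32p_yp_x^2+36\,x^{1/3}y\,p_x+\big(3V-27x^{4/3}\big)p_y
$$

is an integral. The interchange matters, because the frequency ratio becomes $1:1$ instead of $4:3$. We therefore redo the test, keeping the resonant terms.

The potential (6) has a nondegenerate minimum when $c>0$ and $b>a^2/(16c)$. After a translation in $y$ and rescalings of length and time, we may take $V=\frac18x^{-2/3}(6+3x^2+4y^2)$. With $x=1+u$, and up to a constant and terms of degree at least five,

$$
V=\tfrac12(u^2+y^2)+Au^3+Buy^2+Cu^4+Du^2y^2,
$$

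where $(A,B,C,D)=\big(-\tfrac7{18},-\tfrac13,\tfrac{25}{72},\tfrac5{18}\big)$. Here $Z_3=0$. Let $\gamma$ be the phase difference of the two oscillators. The procedure (1) gives

$$
\begin{aligned}
Z_4={}&\Big(\tfrac32C-\tfrac{15}4A^2\Big)I_u^2-\tfrac5{12}B^2I_y^2+\Big(D-3AB-\tfrac23B^2\Big)I_uI_y\\
&+\Big(\tfrac12D+\tfrac12AB-B^2\Big)I_uI_y\cos2\gamma .
\end{aligned}
$$

Substituting the values, and using $(up_y-yp_u)^2=2I_uI_y(1-\cos2\gamma)$, we find

$$
Z_4=-\tfrac5{108}\Big(H_2^2+(up_y-yp_u)^2\Big).
$$

This is not a multiple of $H_2^2$. Hence (6) is not maximally superintegrable near its minimum, for any parameters in the stated range.

## 4 Conclusions and outlook

In a polynomial family, or a compact analytic one, the test of [8] decides maximal superintegrability near a nondegenerate minimum at one finite order, whatever the resonance. The reason is that a high-order resonant obstruction has positive variance on a compact ellipsoid, so it cannot appear in a limit of systems that pass the test. The same fact shows that, in two degrees of freedom, a polynomial family has either finitely many superintegrable frequency ratios or all the rational ones in some interval.

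Two limitations should be stated. First, the proof gives no numerical value for $N$; as noted in [16], no a priori bound is available even at a fixed resonance. Second, the integrals obtained are analytic, and we do not claim that they are polynomial in the momenta.

Finding an explicit bound for $N(n,D)$ remains open. It would also be interesting to extend Theorem 2 to the quantum normal form [22], and to expansions around circular orbits such as the one used for Bertrand's theorem in [8]. For incommensurable frequencies, passing at order $N$ still forces the normal form to be a function of $H_2$; the convergence of the normalization then belongs to the small-divisor theory of [3, 24], and contrasts with the generic divergence studied in [6, 19]. Normal forms that keep track of the poles along the resonances, as in [7], may be useful for these questions.
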